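\documentclass[twocolumn,nofootinbib,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\A{\mathcal{A}}
\def\FT{\mathcal{F}_{\rm T}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{Tr}}

\begin{document}

\title{Asymptotically shortest narrowband and passband composite rotation gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known families of fully optimized narrowband and passband rotation gates spend two pulses on each order of error compensation. We prove that the optimal rate is $\sqrt3$. For trains of $\pi$ or $2\pi$ pulses between coaxial end pulses, and for every rotation angle in $(0,\pi]$, the least pulse area at order $n$ is asymptotically $\sqrt3\pi n$ for narrowband gates and $2\sqrt3\pi n$ for passband gates, in place of $2\pi n$ and $4\pi n$. An explicit fourth-order passband X gate has area $15\pi$ instead of $17\pi$. We also solve the design problem at two pulses per order in closed form, for all orders and angles. Finally, if only weak fields must be suppressed, the least area over all composite sequences is $4n+O(n^{1/3})$.
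\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Resonant rotations of a qubit, such as the X gate ($\theta=\pi$) and the Hadamard-type gate ($\theta=\pi/2$), are the basic operations of most quantum processors. Their response to a relative pulse area error $\epsilon$ can be shaped by composite pulses (CPs), which are trains of pulses with chosen areas and phases. The technique grew up in nuclear magnetic resonance \cite{levitt} and now also serves to address individual qubits \cite{merrill}.

Wimperis \cite{wimperis} distinguished three responses. A broadband gate is flat around $\epsilon=0$, a narrowband (NB) gate is flat around $\epsilon=\pm1$, and a passband (PB) gate is flat at all three points. For quantum computation the whole propagator must be flat, which asks more than a flat transition probability \cite{torosov}.

Arbitrary orders were first reached by recursion, at superlinear length \cite{brown}. For $\pi$ rotations there are analytic NB sequences \cite{vitanov} and nested PB sequences \cite{kyoseva}. Low, Yoder and Chuang \cite{low14} studied one $\theta$ pulse combined with $L$ pulses of area $2\pi$. They proved that order $n$ at general angles needs $L>n$. They reached $L=2n$ for small angles at every order and for arbitrary angles up to $n=12$, and conjectured the remaining cases. They later characterized the propagators of trains of equal pulses \cite{low16}.

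Gevorgyan \cite{gev} found, by numerical search, fully optimized NB gates up to order 7 and PB gates up to order 4. Their areas grow by about $2\pi$ and $4\pi$ per order, respectively. More recent work treats several simultaneous errors at low orders \cite{tonchev1,tonchev2}. We know of no earlier family that costs asymptotically less than two pulses per order.

Here we determine the optimal cost of the design
\begin{equation}\label{design}
\alpha_{\phi_0}\,\Theta_{\phi_1}\Theta_{\phi_2}\cdots\Theta_{\phi_L}\,\beta_{\phi_0}.
\end{equation}
The end areas $\alpha,\beta$ are arbitrary real numbers, a negative sign meaning a phase shift by $\pi$. The total area is $\A=L\Theta+|\alpha|+|\beta|$. This design contains the sequences A$N$, A$N$-m, W$N$, P$N$ and D$N$ tabulated in Ref.~\cite{gev}, as well as NB1, SK1, PB1 and the sequences of Ref.~\cite{low14}.

\begin{theorem}
Fix $\theta\in(0,\pi]$ and let the order $n$ tend to infinity.

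(a) The least area of an NB gate of design \eqref{design} with $\Theta=\pi$ is $(\sqrt3+o(1))\pi n$.

(b) The least area of a PB gate of design \eqref{design} with $\Theta=2\pi$ is $(2\sqrt3+o(1))\pi n$. The same holds for a $\theta$ pulse about the target axis followed by an even number of $\pi$ pulses.

(c) If flatness is required only at $\epsilon=-1$, the least area over all composite sequences is $4n+O(n^{1/3})$.
\end{theorem}

We also obtain exact results at finite order. Closed-form solutions with $L=2n$ exist for every $n$ and $\theta$. For the X gate we find monotonic solutions for every pair of robustness and sensitivity orders, and a fourth-order PB sequence shorter than that of Ref.~\cite{gev}.

Section~\ref{Sec:der} develops the methods. Sections~\ref{Sec:x} and \ref{Sec:h} apply them to the X and Hadamard gates. Section~\ref{Sec:gen} treats general rotations and completes the proof of the theorem, and Sec.~\ref{Sec:concl} concludes. The longer estimates are in the appendices.

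\section{Derivation}\label{Sec:der}

Let $R_\phi(A)=e^{-iA\sigma_\phi/2}$, where $\sigma_\phi=\sigma_x\cos\phi+\sigma_y\sin\phi$, and put $s=1+\epsilon$. A pulse $A_\phi$ acts as $R_\phi(sA)$, and $U(s)$ is the ordered product of all pulses. As in Ref.~\cite{gev}, a gate of sensitivity order $n_s$ and robustness order $n_r$ satisfies
\begin{subequations}\label{cond}
\begin{align}
U(1)&=R_0(\theta),\\
U^{(k)}(0)=U^{(k)}(2)&=0\quad(1\le k\le n_s),\\
U^{(k)}(1)&=0\quad(1\le k\le n_r).
\end{align}
\end{subequations}
A common phase shift turns the target axis into any other equatorial axis. An NB gate of order $n$ has $n_s=n$ and $n_r=0$. A PB gate of order $n$ has $n_s=n_r=n$. Reference~\cite{gev} calls this case \emph{pari passu}, and the case of unequal orders \emph{diversis passuum}.

We reduce design \eqref{design} to one scalar function. Shift the phases so that $\phi_0=0$, and put
\[
x=\Theta s/2,\qquad z=e^{ix},\qquad \gamma=(\alpha+\beta)/\Theta .
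\]
In a suitable eigenbasis of $\sigma_x$, the pulse $\Theta_\phi$ is $z^{-1}\Pi_\phi+z(1-\Pi_\phi)$, where $\Pi_\phi$ projects onto $(\cos\frac\phi2,\sin\frac\phi2)$. The first diagonal element of $U$ is therefore
\begin{equation}\label{profile}
f(x)=e^{-i\gamma x}P(x),\qquad P=\sum_{k=-L,-L+2,\dots,L}P_kz^k,
\end{equation}
with real $P_k$. Write $F=\re f=\frac12\tr U$. Since $\|U-1\|^2=2(1-F)$, the propagator is flat to order $n$ at $x=0$ exactly when $F=1-O(x^{2n+2})$. Adding $\pi$ to $x$ only multiplies $U$ by constant matrices on both sides. Flatness at $x=0$ thus implies flatness at every multiple of $\pi$.

We call a function \eqref{profile} with real $P_k$ a \emph{profile of order $n$ and degree $L$} if
\begin{equation}
|f|\le1\ \text{ on }\mathbb R,\qquad F=1-O(x^{2n+2}).
\end{equation}
The next lemma is due to Ref.~\cite{low16}; see also Ref.~\cite{haah}. We recall the proof because it gives the phases.

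\begin{lemma}\label{L:real}
Every profile of degree $L$ is realized by a sequence \eqref{design}, for any $\alpha,\beta$ with $\alpha+\beta=\gamma\Theta$.
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem, $1-|P|^2=|Q|^2$, where $Q$ has real coefficients and the same form as $P$. The matrix
\[
S=\begin{bmatrix}P&-Q^*\\Q&P^*\end{bmatrix}=\sum_kS_kz^k
\]
lies in SU(2) and equals $1$ at $z=1$. The extreme coefficients of $\det S=1$ and $S^\dagger S=1$ show that the real matrices $S_{\pm L}$ are singular and have orthogonal ranges. Choose $\Pi=\Pi_{\phi_L}$ with $\Pi S_{-L}=S_{-L}$ and $\Pi S_L=0$. Then $[z\Pi+z^{-1}(1-\Pi)]S$ has the same properties and degree $L-1$. After $L$ such steps the identity remains.
\end{proof}

\subsection{Narrowband composite pulses}\label{Sec:nb}

Take a profile of order $n$ with even $L$ and $0\le\gamma\le1$. Choose
\begin{equation}\label{ends}
\Theta=\pi,\qquad \alpha=\tfrac\pi2(\gamma+1),\qquad \beta=\tfrac\pi2(\gamma-1).
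\end{equation}
Then $\A=(L+1)\pi$, and $U$ is flat at $s=0$ and $s=2$. At $s=1$ the even train of $\pi$ pulses equals $\cos\psi+i\sigma_z\sin\psi$ for some $\psi$. Since $\alpha-\beta=\pi$,
\begin{equation}\label{U1}
U(1)=R_0(\pi\gamma)\cos\psi+i\sigma_y\sin\psi .
\end{equation}
There is no $\sigma_z$ term, so the rotation axis is equatorial. Up to a common phase shift, we obtain an NB gate of order $n$ whenever
\begin{equation}\label{tune}
F(\pi/2)=\cos(\theta/2).
\end{equation}
We will meet this condition by tuning $\gamma$.

\subsection{Passband composite pulses}\label{Sec:pb}

Take a profile of order $n$ with even $L$ and $\gamma=\theta/2\pi$. Choose $\Theta=2\pi$, $\alpha=\theta$ and $\beta=0$. Then $U(1)=R_0(\theta)$, and $U$ is flat at $s=0,1,2$. This is a PB gate of order $n$, with the P$N$ design and area $2\pi L+\theta$.

Both problems thus call for profiles of low degree. We give two constructions.

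\subsection{Interpolation approach}\label{Sec:int}

For $0<\gamma\le1$ define
\begin{equation}\label{lag}
\begin{split}
f(x)&=1-i\kappa_n\int_0^x e^{-i\gamma u}\sin^{2n}u\,du,\\
\kappa_n&=\frac{\gamma}{(2n)!}\prod_{k=1}^n(4k^2-\gamma^2).
\end{split}
\end{equation}
This is a profile of order $n$ and degree $2n$. The associated $P$ is the Lagrange fractional-delay filter \cite{laakso}, for which $|P|\le1$ is a classical stability result \cite{iserles}. A direct verification follows.

Integration by parts gives
\[
\kappa_n\int_{-\pi/2}^{\pi/2}\cos^{2n}u\cos\gamma u\,du=2\sin\frac{\pi\gamma}2 .
\]
Hence $f(\pi)=e^{-i\pi\gamma}$, and $P=e^{i\gamma x}f$ satisfies
\[
P'=i\gamma P-i\kappa_n\sin^{2n}x,\qquad P(\pi)=P(0).
\]
The only solution is a trigonometric polynomial of the form \eqref{profile}, with real coefficients and $L=2n$.

The function $g=\im P$ vanishes at $0$ and $\pi/2$. Between these points $g''+\gamma^2g=-\kappa_n(\sin^{2n}x)'\le0$. Because $\gamma<2$, the Dirichlet Green function of $-d^2/dx^2-\gamma^2$ on this interval is positive, so $g\ge0$. Thus $(|P|^2)'=-2\kappa_ng\sin^{2n}x\le0$ on $[0,\pi/2]$. As $|P|$ is even and $\pi$-periodic, $|P|\le1$ everywhere. Finally,
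\begin{equation}\label{lagF}
F(x)=1-\kappa_n\int_0^x\sin^{2n}u\,\sin\gamma u\,du
\end{equation}
has the required order.

\subsection{Kernel approach}\label{Sec:ker}

In Eq.~\eqref{lag}, $\im f$ vanishes to order $2n+1$, although the order conditions force only $n+1$. The second construction uses this slack.

\begin{lemma}\label{L:up}
Fix $0<\delta\le0.01$. For all large $n$ and all $\gamma\in(0,\frac35]$ there is a profile of order $n$ and even degree $L=(\sqrt3+\delta)n+O(1)$. It depends continuously on $\gamma$, and $F(\pi/2)\to\cos\pi\gamma$ as $n\to\infty$.
\end{lemma}

\begin{proof}
On $0<t<1$ define the density
\begin{equation}\label{rho}
\rho(t)=\frac{\sqrt3}{\pi}\,\frac{t\sinh(\eta/3)}{1-t^2},\qquad\cosh\eta=\frac1t .
\end{equation}
Its mass is $\mu=\sqrt3-\frac32$ (Appendix~\ref{App:V}). Put
\[
J=\lceil\mu n\rceil,\quad b=\lfloor\tfrac12(2-\sqrt3-\delta)n\rfloor,\quad a=n-2b-J,
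\]
and define $t_1,\dots,t_J$ by $\int_0^{t_j}\rho=j\mu/J$. The kernel
\begin{multline}\label{K}
K(X,c)=\mathcal N(1-c^2)^a(X-c)^{2b}\\
\times\prod_{j=1}^J\bigl[t_j(1-c^2)+(1-t_j)c(X-c)\bigr],
\end{multline}
with $\mathcal N=\exp(-n\int_0^1\rho\ln t\,dt)$, contains only monomials of even total degree at most $L=2n-2b$. Set
\begin{equation}
G(x)=\int_0^xK(\cos u,\cos x)\cos\gamma u\,du .
\end{equation}
Appendix~\ref{App:K} proves that $G=O(x^{2n+1})$ and that, uniformly in $\gamma$,
\begin{subequations}\label{key}
\begin{gather}
G(\pi-x)^2\le e^{o(n)}G(x)\quad(0\le x\le\pi/2),\label{keya}\\
\int_0^{\pi/2}G\ge e^{c_0n}\quad\text{for some }c_0>0.\label{keyb}
\end{gather}
\end{subequations}

Let $Z=\int_0^\pi G$ and
\[
p(x)=\frac1Z\int_0^xG(u)\,du,\quad q(x)=\frac1Z\int_0^xG(\pi-u)\,du .
\]
By Eqs.~\eqref{key} and the Cauchy--Schwarz inequality, $Z=(1+o(1))\int_0^{\pi/2}G$, so $p(\pi/2)\to1$. The same inequalities give, on $[0,\pi/2]$,
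\begin{equation}\label{pq}
0\le p\le1+o(1),\qquad q^2\le e^{-c_0n+o(n)}p .
\end{equation}
With $T=\tan(\pi\gamma/2)$, the required profile is
\begin{equation}\label{fker}
f=1-iT\bigl(e^{-i\pi\gamma}p+q\bigr).
\end{equation}

We first check its form. Integrating $K$ monomial by monomial gives $G=\sum_kg_k\sin(k-\gamma)x$, with real $g_k$ and even $|k|\le L$. For $\omega=k-\gamma$,
\[
e^{-i\pi\gamma}\sin\omega x+\sin\omega(\pi-x)=-e^{i\omega x}\sin\pi\gamma .
\]
So $f$ is a constant plus a function \eqref{profile} with real coefficients. Since $p(\pi)=q(\pi)=1$, we have $f(\pi)=e^{-i\pi\gamma}f(0)$, which forces the constant to vanish.

Next, $F=1-(1-\cos\pi\gamma)p$. This gives both the order and the limit of $F(\pi/2)$. Finally,
\[
\frac{1-|f|^2}{T^2}=2(1+\cos\pi\gamma)p-p^2-q^2-2pq\cos\pi\gamma .
\]
By Eq.~\eqref{pq} the right side is at least $p\,[1+2\cos\pi\gamma-o(1)]$ on $[0,\pi/2]$. This is nonnegative for large $n$ because $\gamma\le\frac35<\frac23$. As $|f|$ is even and $\pi$-periodic, $|f|\le1$ everywhere.
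\end{proof}

\subsection{Performance measures}

We use the trace fidelity $\FT=\frac12\tr[R_0(\theta)^\dagger U]$. The Frobenius fidelity of Ref.~\cite{gev} equals $1-\sqrt{1-\FT}$. For the PB gates of Sec.~\ref{Sec:pb}, $\FT=F(\pi\epsilon)$.

The cost of a gate is its area $\A$, which fixes its duration at a given Rabi frequency. For design \eqref{design}, $\A\ge(L+|\gamma|)\Theta$. Appendix~\ref{App:low} proves that the rate in Lemma~\ref{L:up} cannot be lowered, because any shorter profile is almost constant.

\begin{lemma}\label{L:low}
For each $\delta>0$ there is $c_1>0$ such that, for all large $n$, every profile of order $n$ with $L+|\gamma|\le(\sqrt3-2\delta)n$ satisfies $|F'|\le e^{-c_1n}$ on $[0,\pi]$.
\end{lemma}

\section{X gate}\label{Sec:x}

In this section $\zeta=\sin^2(\pi s/2)$, and
\[
I_\zeta(a,b)=\frac{\int_0^\zeta t^{a-1}(1-t)^{b-1}dt}{\int_0^1t^{a-1}(1-t)^{b-1}dt}
\]
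is the regularized incomplete beta function. For integer $m\ge0$,
\begin{equation}\label{beta}
I_\zeta(a,m+1)=\zeta^a\sum_{k=0}^m\binom{a+k-1}{k}(1-\zeta)^k .
\end{equation}
Outside $0\le s\le1$ we read $\zeta^{1/2}$ as $\sin(\pi s/2)$ and $(1-\zeta)^{1/2}$ as $\cos(\pi s/2)$.

\subsection{Narrowband}

An X gate made only of $N$ pulses of area $\pi$ has odd $N$. Then $F$ is an odd polynomial of degree at most $N$ in $c=\cos x$. At order $n$, $dF/dc$ is a nonzero multiple of $(1-c^2)^n$, so $N\ge2n+1$. The NB X gates of Refs.~\cite{vitanov,gev} are therefore optimal among pure $\pi$ trains.

The end pulses \eqref{ends} remove this obstruction. With $\gamma$ close to $\frac12$, Lemma~\ref{L:up} gives NB X gates with only $(\sqrt3+o(1))n$ pulses (Sec.~\ref{Sec:gen-nb}).

\subsection{Passband}

\subsubsection{Pari passu}

For $\gamma=\frac12$, Eq.~\eqref{lagF} gives a gate of $2n+1$ pulses with
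\begin{equation}\label{PN}
\FT=I_\zeta(n+\tfrac12,n+1).
\end{equation}
By Eq.~\eqref{cross} below, the curves of orders $n$ and $n+1$ cross at $\cos\pi\epsilon=1/(4n+3)$. For $n=1,2,3$ this gives $\epsilon=0.45437$, $0.47102$ and $0.47876$. These agree, to the digits shown, with the crossings reported for P3, P5, P7 and P9 in Ref.~\cite{gev}.

Two pulses per order are already more than needed at $n=4$. Put $x=\pi s$ and
\begin{equation}\label{P8}
f=I_{1-\zeta}(\tfrac72,5)-iI_\zeta(\tfrac72,5).
\end{equation}
Then $F=1-O(x^{10})$ and
\[
f'(x)=-\frac{45045\,i}{65536}\,e^{ix/2}(z+3z^{-1})\sin^6x .
\]
So $f$ has the form \eqref{profile} with $\gamma=-\frac12$ and $L=7$. With $w=\zeta(1-\zeta)\in[0,\frac14]$, Eq.~\eqref{beta} gives
\begin{equation}\label{P8pos}
1-|f|^2=w^5\Bigl[\tfrac{9009}{128}+\tfrac{105105}{512}w-\tfrac{31216185}{16384}w^2\Bigr].
\end{equation}
The bracket is concave and positive at both $w=0$ and $w=\frac14$, so $f$ is a profile of order 4.

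Take $\Theta=2\pi$, $\alpha=-\pi$ and $\beta=0$. Then $U(1)=-R_0(-\pi)=R_0(\pi)$, and $U$ is flat at $s=0,1,2$. This fourth-order PB X gate, which we call P8, has area $15\pi$, against $17\pi$ for P9. Since $I_\zeta(\frac72,5)>I_\zeta(\frac92,5)$ for $0<\zeta<1$, it is also closer to the target near $\epsilon=0$, and to the identity near $\epsilon=-1$, than the nine-pulse gate \eqref{PN}. Its phases are in Table~\ref{Table}.

\subsubsection{Diversis passuum}

For any $n_s,n_r\ge0$ put $x=\pi s/2$, $\gamma=0$ and $f=A-iB$, where
\begin{equation}
\begin{split}
A&=I_{1-\zeta}(n_r+\tfrac12,n_s+1),\\
B&=I_\zeta(n_s+\tfrac12,n_r+1).
\end{split}
\end{equation}
By Eq.~\eqref{beta}, $f$ has the form \eqref{profile} with degree $N=2(n_s+n_r)+1$. Also $F=A=1-O(s^{2n_s+2})$ and $\FT=B=1-O(\epsilon^{2n_r+2})$.

It remains to prove $A^2+B^2\le1$. Let primes denote $d/d\zeta$. The sum in Eq.~\eqref{beta} has positive coefficients, so
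\begin{align*}
\zeta(1-\zeta)B'/B&\ge(n_s+\tfrac12)(1-\zeta)-n_r\zeta,\\
-\zeta(1-\zeta)A'/A&\ge(n_r+\tfrac12)\zeta-n_s(1-\zeta).
\end{align*}
The right sides add up to $\frac12$. Hence $(B/A)\sqrt{(1-\zeta)/\zeta}$ is nondecreasing. This quantity is a constant multiple of $BB'/|AA'|$, so $(A^2+B^2)'$ can change sign only from negative to positive. Since $A^2+B^2=1$ at $\zeta=0$ and $\zeta=1$, the bound follows.

Thus a D$N$ gate of $N$ pulses of area $\pi$ exists for every pair of orders, and its fidelity decreases monotonically with $|\epsilon|\le1$. This includes $(n_s,n_r)=(4,1)$, $(1,4)$ and $(3,2)$, for which the search in Ref.~\cite{gev} found only oscillating fidelities. The cases $n_r=0$ and $n_s=0$ recover the known NB and broadband responses \cite{vitanov,low16}.

\section{Hadamard gate}\label{Sec:h}

\subsection{Narrowband}

Condition \eqref{tune} reads $F(\pi/2)=1/\sqrt2$. With Eq.~\eqref{lagF} this is one equation for $\gamma$, and it yields a gate of area $(2n+1)\pi$ at every order. At $n\le7$, Ref.~\cite{gev} has somewhat shorter sequences, notably AS9 with area $7.54\pi$ at $n=4$. Our gain comes at high orders, where Lemma~\ref{L:up} with $\gamma\to\frac14$ gives the area $(\sqrt3+o(1))\pi n$.

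\subsection{Passband}

Here $\gamma=\frac14$, and the gate of $2n+1$ pulses has
\begin{equation}
\FT=1-\kappa_n\int_0^{\pi|\epsilon|}\sin^{2n}u\,\sin\frac u4\,du .
\end{equation}
The curves for $n=1$ and $n=2$ cross at $\epsilon=0.4461$, as P3 and P5 do in Ref.~\cite{gev}. Lemma~\ref{L:up} reduces the pulse count to $(\sqrt3+o(1))n$.

\section{General rotation gate}\label{Sec:gen}

\subsection{Narrowband}\label{Sec:gen-nb}

For the profile \eqref{lag}, $F(\pi/2)=P(\pi/2)\cos(\pi\gamma/2)$ moves continuously from 1 to 0 as $\gamma$ goes from 0 to 1. So Eq.~\eqref{tune} has a solution, and an NB gate of area $(2n+1)\pi$ exists for every $n$ and $\theta$.

For the profiles of Lemma~\ref{L:up} and large $n$, $F(\pi/2)$ exceeds $\cos(\theta/2)$ at $\gamma=\theta/4\pi$ and is negative at $\gamma=\frac35$. Again Eq.~\eqref{tune} has a solution, now with area $(\sqrt3+\delta)\pi n+O(1)$. Conversely, every NB gate of design \eqref{design} with $\Theta=\pi$ has $F(0)-F(\pi/2)=1-\cos(\theta/2)>0$. Lemma~\ref{L:low} then forces $\A>(\sqrt3-2\delta)\pi n$ for large $n$. Since $\delta$ is arbitrary, part (a) of the theorem follows.

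Conditions \eqref{cond} do not prescribe the value $U(2)$. In our gates it is $R_0(2\pi\gamma)$, which in general is not the identity; nor is it in the W$N$ Hadamard gates of Ref.~\cite{gev}. By Eq.~\eqref{U1}, the fidelity still takes the same bottom value $\cos(\theta/2)$ at both $\epsilon=\pm1$.

In qubit addressing only the weak-field side $\epsilon=-1$ matters, which is the setting of part (c). For the lower bound we adapt the Green function estimate for incomplete polynomials \cite{saff}. For any sequence of area $\A=2\tau$, the function $g=1-\frac12\tr U(s)$ has exponential type at most $\tau$ and lies in $[0,2]$ for real $s$. Hence $|g(s)|\le2e^{\tau|\im s|}$ \cite{boas}. It has a zero of order at least $\nu=2n+2$ at $s=0$.

Suppose $\tau<\nu$, and put $r=\nu/\tau=\cosh\eta$. On the plane cut along the real rays $|s|\ge r$, the principal root $\omega=\sqrt{r^2-s^2}$ satisfies $\re\omega\ge|\im s|$. The function $g\,e^{-\tau\omega}[(r+\omega)/s]^\nu$ is thus analytic and bounded there, and its modulus is at most 2 on the cuts. The maximum principle at $s=1$ gives
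\begin{equation}
1-\cos(\theta/2)\le2e^{-\nu(\eta-\tanh\eta)} .
\end{equation}
So $\eta=O(n^{-1/3})$ and $\A=2\nu/\cosh\eta\ge4n-O(n^{1/3})$.

For the upper bound let $h(x)$ be the associated Legendre function of $\cos x$ of order $m=n+1$ and degree $\ell=m^2$. It satisfies $\sin x\,(h'\sin x)'=-kh$, where $k=\ell(\ell+1)\sin^2x-m^2$. We locate its maximum by the classical arguments of Sonin and Sturm \cite{szego}.

On $(0,\pi/2]$, $|h|$ increases while $k\le0$. Afterwards $h^2+(h'\sin x)^2/k$ decreases, its derivative being $-k'(h'\sin x)^2/k^2$. The global maximum of $|h|$ is therefore attained at a point $x_0$ before the first positive zero. The function $u=h\sqrt{\sin x}$ obeys
\[
u''+\Bigl[(\ell+\tfrac12)^2-\frac{m^2-\frac14}{\sin^2x}\Bigr]u=0 .
\]
The bracket is at least $\frac12\ell^2m^{-2/3}$ where $\ell\sin x\ge m+m^{1/3}$. Sturm comparison then gives $\ell x_0\le m+O(m^{1/3})$.

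Now $f=1-(1-\cos\frac\theta2)\,h(x)^2/h(x_0)^2$ is a profile of order $n$ and degree $2\ell$, with $\gamma=0$. Take $\Theta=2x_0$. At $s=1$ we have $f=\cos\frac\theta2$, so the train is a $\theta$ rotation about an axis in the $yz$ plane. End pulses with $\beta=-\alpha$ and $|\alpha|\le\pi/2$ bring this axis to the equator. The area is at most $4\ell x_0+\pi\le4n+O(n^{1/3})$, which proves part (c).

\subsection{Passband}

Equation \eqref{lag} with $\gamma=\theta/2\pi$ gives a P$N$ gate with $N=2n+1$ for every $n$ and $\theta\in(0,\pi]$. This proves that the length $L=2n$ conjectured in Ref.~\cite{low14} suffices, although we do not impose the palindromic symmetries used there.

By Eq.~\eqref{lagF} the fidelity decreases monotonically with $|\epsilon|\le1$. Two integrations by parts show that orders $n$ and $n+1$ cross where
\begin{equation}\label{cross}
\gamma\tan\pi\epsilon=(2n+2)\tan\pi\gamma\epsilon .
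\end{equation}
As $n\to\infty$, the weight $\sin^{2n}u$ concentrates at $u=\pi/2$. Hence $\FT\to1$ for $|\epsilon|<\frac12$ and $\FT\to\cos(\theta/2)$ for $\frac12<|\epsilon|\le1$. This is the rectangular response with edge at $\frac12$ anticipated in Ref.~\cite{gev}.

Lemma~\ref{L:up} with $\gamma=\theta/2\pi$ gives PB gates of area $2\pi(\sqrt3+\delta)n+O(1)$. Conversely, every PB gate of design \eqref{design} with $\Theta=2\pi$ has $F(\pi)=\cos(\theta/2)$. Lemma~\ref{L:low} then forces $\A>2\pi(\sqrt3-2\delta)n$ for large $n$.

Finally consider a $\theta$ pulse about the target axis followed by an even number $L$ of $\pi$ pulses. Splitting the $2\pi$ pulses above gives the upper bound. For the lower bound, regard $P$ as a function of $s$, of period 2, and form
\[
\tilde f=\tfrac12e^{-i\theta s/2}\,[P(s)+P(s+1)] .
\]
Flatness at $s=0$ and $s=1$ gives $\re\tilde f=1-O(s^{2n+2})$. In the variable $x=\pi s$, $\tilde f$ is thus a profile of degree at most $L/2$, with $\gamma=\theta/2\pi$ and value $e^{-i\theta/2}$ at $x=\pi$. Lemma~\ref{L:low} gives the same bound on $\A=\pi L+\theta$. This completes part (b).

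\section{Conclusions}\label{Sec:concl}

For the standard design of NB and PB rotation gates, the optimal cost is $\sqrt3$ pulses per order at every rotation angle, about $13\%$ below that of the known families. At two pulses per order, numerical search can be replaced by closed formulas and one polynomial factorization. When only weak fields must be suppressed, free pulse areas lower the cost from $2\pi$ to $4$ per order, and no sequence does better.

The theorem is asymptotic. We have not estimated the order at which the kernel sequences first become shorter, although P8 shows that a saving is possible at $n=4$. The lower bounds in (a) and (b) do not cover unequal inner areas, or end pulses about different axes as in the AT$N$ and AS$N$ designs of Ref.~\cite{gev}. Whether these allow a rate below $\sqrt3$ remains open.

\appendix

\section{The logarithmic potential}\label{App:V}

Both bounds rest on one function, used in the manner of weighted polynomial approximation \cite{saff}:
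\begin{align*}
V(\xi)&=\ln|1-\xi|+\tfrac12\ln|1+\xi|+V_0(\xi),\\
V_0(\xi)&=\int_0^1\rho(t)\ln|1+\xi/t|\,dt .
\end{align*}
The density \eqref{rho} is $O(t^{2/3})$ at 0 and $O((1-t)^{-1/2})$ at 1. Thus $\rho\in L^{3/2}$, and $V_0$ is continuous on $\mathbb C$ by H\"older's inequality. Define
\[
H(\xi)=\frac{2\xi}{\xi^2-1}\cos\Bigl(\frac13\arccos\frac1\xi\Bigr).
\]
This function is analytic off $[-1,0]$, apart from a simple pole of residue 1 at $\xi=1$. It is $O(|\xi|^{2/3})$ at 0, equals $\frac1{2(\xi+1)}+O(|\xi+1|^{-1/2})$ at $-1$, and behaves as $\sqrt3/\xi$ at infinity. For $t=1/\cosh\eta\in(0,1)$,
\begin{equation}\label{H}
\begin{split}
H(t)&=-\frac{2t\cosh(\eta/3)}{1-t^2},\\
H(-t\pm i0)&=-\tfrac12H(t)\mp i\pi\rho(t).
\end{split}
\end{equation}
Cauchy's formula therefore gives
\[
H(\xi)=\frac1{\xi-1}+\frac1{2(\xi+1)}+\int_0^1\frac{\rho(t)\,dt}{\xi+t}.
\]
The behavior at infinity shows that $\mu=\sqrt3-\frac32$ and $V=\sqrt3\ln|\xi|+O(1)$. Off the cut, $V$ is locally the real part of a primitive of $H$, so $|\nabla V|=|H|$. Since $V(0)=0$, Eq.~\eqref{H} yields, for $0<t<1$,
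\begin{equation}\label{V}
V(t)=2V(-t),\qquad -\frac2{1-t^2}\le V'(t)<0,
\end{equation}
and $V'(0^+)=0$. The factor 2 reflects the fact that an infidelity is the square of an error amplitude.

\section{Estimates for the kernel}\label{App:K}

Let $\chi(\xi)=\mathcal N\prod_j(\xi+t_j)$. Uniformly for $0\le y\le1$,
\begin{equation}\label{chi}
\begin{split}
\ln\chi(y)&\ge nV_0(y)-O(1),\\
\ln|\chi(-y)|&\le nV_0(-y)+o(n).
\end{split}
\end{equation}
The first bound holds because $\ln(y+t)$ increases with $t$ and $t_j$ is the right end of its cell. For the second, replace $\ln|t-y|$ by $\ln\max(|t-y|,\varepsilon)$, with a fixed $\varepsilon>0$. This function has bounded variation, so its sum over the $t_j$ is $n$ times its $\rho$-integral, up to $O_\varepsilon(1)$. By H\"older's inequality, the effect of the cutoff on the integral tends to zero with $\varepsilon$, uniformly in $y$.

Let $0<x<\pi/2$, $y=\cos x$ and $d=a-n/2=\delta n+O(1)$. The integral defining $G$ involves only $c\le X\le1$, where $\lambda=(X-c)/(1-c)$ lies in $[0,1]$.

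\emph{The case $c=y$.} Each bracket in Eq.~\eqref{K} is nonnegative, affine and nondecreasing in $\lambda$. Since $2b+J\le n$,
\[
\lambda^nK(1,y)\le K(X,y)\le K(1,y),
\]
where $K(1,y)=(1-y)^n(1+y)^a\chi(y)$. The upper bound gives $G=O(x^{2n+1})$. For $X=\cos u$, concavity of the cosine gives $\lambda\ge1-u/x$. Also $\cos\gamma u\ge\frac12$. Hence, for a constant $C$,
\begin{equation}\label{Glow}
G(x)\ge\frac{x}{Cn}(1+y)^de^{nV(y)} .
\end{equation}
Because $V(0)=V'(0^+)=0$, we have $\delta\ln(1+y)+V(y)>0$ for small $y>0$. This proves Eq.~\eqref{keyb}.

\emph{The case $c=-y$.} Define $w\in[0,y]$ by $w/(1-w)=\lambda y/(1-y)$. The $j$th bracket equals $(1-y^2)(t_j-w)/(1-w)$. By Eq.~\eqref{chi},
\[
|K(X,-y)|\le(1-y^2)^ny^{-2b}e^{E(w)+o(n)},
\]
where
\[
E(w)=2b\ln w-(2b+J)\ln(1-w)+nV_0(-w).
\]
Equation \eqref{V} gives $\frac{d}{dw}V(-w)\ge-1/(1-w^2)$. For large $n$ we have $2b/n\ge\frac14$ and $J/n\ge\mu$, so
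\begin{align*}
\frac{1-w^2}{n}E'&\ge\frac{2b}n\Bigl(1+\frac1w\Bigr)+\frac Jn(1+w)-\frac32(1-w)\\
&\ge\frac1{4w}+\sqrt3\,w+\sqrt3-\frac{11}4\\
&\ge3^{1/4}+\sqrt3-\frac{11}4>0 .
\end{align*}
Thus $E(w)\le E(y)$, which gives
\[
|G(\pi-x)|\le(1-y)^de^{nV(-y)+o(n)} .
\]
Square this, use $2V(-y)=V(y)$ and $(1-y)^{2d}\le x$, and compare with Eq.~\eqref{Glow}. The result is Eq.~\eqref{keya}, which extends to the endpoints by continuity.

\section{Proof of the lower bound}\label{App:low}

We prove Lemma~\ref{L:low}. The constants $C$ depend only on $\delta$. Continue $F=\sum_kP_k\cos(k-\gamma)x$ to complex $x$, and put $\sigma=L+|\gamma|$. We use three facts:
\begin{gather}
|F'(x)|\le\sigma e^{\sigma|\im x|},\label{f1}\\
F(x+\pi)+F(x-\pi)=\pm2\cos(\pi\gamma)F(x),\label{f2}\\
|F(\pi+t)-F(\pi)|^2\le2[1-F(t)]\quad(t\in\mathbb R).\label{f3}
\end{gather}
The first is Bernstein's inequality \cite{boas}. The other two follow from $f(x+\pi)=\pm e^{-i\pi\gamma}f(x)$ and $|f-1|^2\le2(1-F)$. In particular, $F'$ vanishes to order at least $2n+1$ at 0 and at least $n$ at $\pm\pi$.

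Define
\[
v(x)=V(\cos x)-\delta|\im x|,\quad
\Phi=\Bigl|\frac{F'(x)}{x}e^{-x^2}\Bigr|e^{-nv(x)} .
\]
On the rectangle $|\re x|\le3\pi/2$, $|\im x|\le Y$, the zeros of $F'$ make $\Phi$ continuous. Moreover, $\ln\Phi$ is subharmonic off the real slits $\pi/2\le|x|\le3\pi/2$. The maximum $M$ of $\Phi$ is therefore attained on a side or on a slit. We show that $M\le Cn^2$, and may assume $M>1$.

\emph{Horizontal sides.} For $|\im x|\ge1$ we have $V(\cos x)\ge\sqrt3|\im x|-C_0$, with an absolute constant $C_0>0$. Choose $Y=1+(C_0+1)/\delta$. Then Eq.~\eqref{f1} gives $\ln\Phi\le-n+O(\ln n)<0$ on these sides.

\emph{Vertical sides.} Since $F'$ is odd and real on the real axis, Eq.~\eqref{f2} gives $|F'(\frac{3\pi}2+iy)|\le3|F'(\frac\pi2+iy)|$. The function $v$ takes equal values at these two points. Hence $\Phi\le3e^{-2\pi^2}M<M$ on the vertical sides.

\emph{Slits.} By symmetry and continuity it suffices to consider $x_0=\pi+t$ with $0<|t|\le\pi/2$. If $|t|>\pi/2-2/n$, then $nv(x_0)=O(1)$, and Eq.~\eqref{f1} gives $\Phi(x_0)\le Cn$.

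Otherwise the disc of radius $r=|t|/n$ about $x_0$ lies in the rectangle. In this disc $|\nabla v|\le C/|t|$ off the real axis, so $nv$ varies by $O(1)$. Put $E_0=e^{nv(x_0)}$. Then $|F'|\le CME_0$ in the disc, and Cauchy's estimate gives $|F''|\le CME_0/r$ in the disc of half the radius.

By Eq.~\eqref{V}, $v$ increases on $(0,\pi/2]$, and $v(u)=2v(\pi+u)$ for real $|u|\le\pi/2$. Integrating $|F'(u)|\le CM|u|e^{nv(u)}$ gives $1-F(u)\le CMu^2e^{nv(u)}$. Equation \eqref{f3} then shows that
\[
|F(x)-F(\pi)|\le C\sqrt M\,|t|E_0
\]
on the real diameter of the disc. Taylor's formula with the real step $\varepsilon r$, where $0<\varepsilon\le\frac12$, now gives
\[
\Phi(x_0)\le C|F'(x_0)|/E_0\le Cn\sqrt M/\varepsilon+C\varepsilon M .
\]
Fix $\varepsilon$ so that the last term is at most $M/2$. In all cases $M\le Cn\sqrt M+M/2$, and so $M\le Cn^2$.

\emph{Conclusion.} We have shown that $|F'|\le Cn^2e^{nv}$ in the rectangle. By Eq.~\eqref{V}, $v<0$ on $[0,\pi]$ except at $\pi/2$. Since $H(\xi)\to0$ as $\xi\to0$, there is a fixed small disc about $\pi/2$ in which the gradient of $V(\cos x)$ has modulus at most $\delta/2$. On its boundary circle,
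\[
v(x)\le v(\re x)-\tfrac12\delta|\im x|<0 .
\]
By compactness, $F'$ is exponentially small on this circle and on the part of $[0,\pi]$ outside it. The maximum modulus principle extends the bound to the inside of the disc. This proves the lemma.

\section{Table of the composite phases}

Let $w_1,w_2$ be the roots of the bracket in Eq.~\eqref{P8pos}, and put $r_j=\sqrt{1-1/(4w_j)}$. Numerically, $r_1\approx0.117158$ and $r_2\approx1.647859$. A factor of $1-|P|^2$ for P8 is
\[
Q=\frac{\sqrt{9009/128}}{1024}\,(z-z^{-1})^5\prod_{j=1}^2(\cos x+ir_j\sin x).
\]
The seven steps of Lemma~\ref{L:real}, carried out by hand, give the phases in Table~\ref{Table}. The proof in Sec.~\ref{Sec:x} does not rely on these rounded values.

\begin{table}[h]
\begin{tabular}{rr@{\qquad\qquad}cc}
\hline\hline
$k$ & $2^{21}P_k$ & Pulse area & Phase (in units of $\pi$)\\
\hline
$-7$ & $-10395$ & $\pi$ & $1$\\
$-5$ & $85085$ & $2\pi$ & $0.56348$\\
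$-3$ & $-351351$ & $2\pi$ & $1.24486$\\
$-1$ & $2027025$ & $2\pi$ & $0.94447$\\
$1$ & $375375$ & $2\pi$ & $1.86911$\\
$3$ & $-19305$ & $2\pi$ & $0.57046$\\
$5$ & $-12285$ & $2\pi$ & $1.80056$\\
$7$ & $3003$ & $2\pi$ & $1.85225$\\
\hline\hline
\end{tabular}
\caption{The fourth-order passband X gate P8. Left: exact coefficients of its profile. Right: its eight pulses in the order of application.}
\label{Table}
\end{table}

\end{document}
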